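\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{sit}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GA}{\mathbb{G}_{\mathrm a}}
\newcommand{\GM}{\mathbb{G}_{\mathrm m}}
\newcommand{\KK}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hr}{\widehat{\rho}}
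\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\fract}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}

\title[Unipotent group actions on affine $\TT$-varieties]{Unipotent group actions on affine $\TT$-varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words}: torus actions, unipotent groups, Demazure roots, affine varieties.}

\begin{document}

\begin{abstract}
Let $X$ be a normal affine variety with a faithful action of a split torus $\TT$, over an arbitrary field. In complexity at most one, we classify the actions on $X$ normalized by $\TT$ of all smooth connected unipotent groups. The case of the additive group is a theorem of Langlois and Liendo, extended by Langlois to imperfect fields. For split groups our classification holds in any complexity, provided that the action lowers the complexity by at most one. This bound is sharp.

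In positive characteristic these groups need not lie in the group generated by the normalized $\GA$-actions. We show that a single explicit family of further generators suffices.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We work over a field $\KK$ of characteristic exponent $p$, so that $p=1$ in characteristic zero. Varieties are integral, separated and of finite type, and $\KK$ is algebraically closed in their function fields. We fix a split torus $\TT=\GM^n$, with character lattice $M$ and dual lattice $N$. By a $\TT$-variety we mean a normal variety $X$ with a faithful $\TT$-action; its complexity is $\dim X-n$. Unipotent groups are assumed smooth and connected. Such a group is \emph{split} if it is an iterated extension of copies of $\GA$, which always holds when $\KK$ is perfect. An action of a unipotent group $U$ on $X$ is \emph{normalized} if $\TT$ acts on $U$ by group automorphisms and the two actions on $X$ combine into an action of $U\rtimes\TT$.

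Normalized actions of $U=\GA$ have been studied since Demazure \cite{De} described them on toric varieties. Flenner and Zaidenberg \cite{FZ} treated complex affine $\GM$-surfaces. Over an algebraically closed field of characteristic zero, Liendo treated affine $\TT$-varieties of complexity one \cite{Li1}, and vertical actions in any complexity \cite{Li2}. Langlois and Liendo \cite{LL} obtained the classification in complexity at most one over a perfect field, and Langlois \cite{La2} removed the perfectness assumption. See \cite{AHHL} for complete varieties in characteristic zero.

In characteristic zero every normalized unipotent group is a product of normalized copies of $\GA$, thanks to the exponential map. In positive characteristic the results above miss some unipotent groups. For instance, the threefold
\[
u^{p^2}w=y_2^p-y_1^{p+1}
\]
has a torus action of complexity one and a normalized action of a two-dimensional unipotent group which does not even lie in the group generated by $\TT$ and all normalized $\GA$-actions (Example~\ref{ex:exotic}).

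In this paper we extend the classification of Langlois and Liendo from $\GA$ to all unipotent groups. We give an explicit list of groups acting on $X$ such that the normalized actions of $U$ are precisely those obtained from $\TT$-equivariant homomorphisms of $U$ into a group of the list.

The first step holds in any complexity. To each $\TT$-stable cylinder $R$ of an affine $\TT$-variety $X$ we attach a directed union $\UU_R$ of groups of triangular automorphisms of $X$. Every normalized action of a split unipotent group factors through some $\UU_R$, and we determine all inclusions among the $\UU_R$ (Theorem~\ref{th:cyl}). The triangular form goes back to Rosenlicht \cite{Ro}, see also \cite{Br2}. In characteristic zero and without a torus, Perepechko \cite{Pe} described maximal unipotent subgroups in a similar way.

The second and main step is to compute $\UU_R$. We call \emph{defect} of an action the transcendence degree of $\KK(X)^\TT$ over $\KK(X)^{U\rtimes\TT}$. It is at most the complexity of $X$, and at most $\dim U$. When it is at most one, the cylinders are given by combinatorial data called frames, which generalize the colorings of \cite{AL,La2}. We prove that $\UU_R$ is then a directed union of algebraic groups, each of which is, as a variety, the product of finitely many explicit \emph{root curves} $\AF^1\to\Aut(X)$ (Theorems~\ref{th:vert} and~\ref{th:hor}). All root curves are normalized $\GA$-actions, with the exception of one family in positive characteristic, which we call \emph{exotic}. This statement is false in defect two, and without a bound on the defect every unipotent group would be needed as a building block (Example~\ref{ex:sharp}).

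In complexity one the condition on the defect is automatic, and the root curves can be read off from the polyhedral divisor of $X$ (Theorem~\ref{th:one}). In this case we also classify the actions of non-split groups (Proposition~\ref{prop:wound}), so that no assumption on $\KK$ or on $U$ remains. The theorems of \cite{LL,La2} correspond to frames of length one (Remark~\ref{rem:Ga}); they are not used in the proofs.

Sections~\ref{sec1} and~\ref{sec2} contain the general facts on $\TT$-varieties and on unipotent actions. Actions of defect zero and one are classified in Sections~\ref{sec3} and~\ref{sec4}. Section~\ref{sec5} is devoted to complexity one.

\section{Generalities on affine $\TT$-varieties}\label{sec1}

Throughout, $X=\spec A$ is an affine $\TT$-variety, $K=\KK(X)$ and $K_0=K^\TT$. The words graded and homogeneous refer to the $M$-grading.

\begin{sit}
Inverting the nonzero homogeneous elements of $A$ gives the ring $K_0[M]=\bigoplus_{m\in M}K_0\chi^m$. Here $m\mapsto\chi^m$ is any homomorphism $M\to K^*$ with $\deg\chi^m=m$. We call it a choice of \emph{weight vectors}.

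Let $\VV$ be the set of $\TT$-stable prime divisors of $X$. For $D\in\VV$, let $\OO_D$ be its local ring, $v_D$ its valuation, and $w_D$ the restriction of $v_D$ to $K_0$. Define $\rho_D\in N$ by $\langle m,\rho_D\rangle=v_D(\chi^m)$. Symbolic powers of a graded prime ideal are graded, so
\begin{equation}\label{eq:val}
v_D\Big(\sum f_m\chi^m\Big)=\min_m\big(w_D(f_m)+\langle m,\rho_D\rangle\big).
\end{equation}
The other prime divisors of $X$ are those of $\spec K_0[M]$. As $A$ is normal, for every multiplicative set $S$ of nonzero homogeneous elements of $A$ we have
\begin{equation}\label{eq:loc}
S^{-1}A=\{f\in K_0[M]\mid v_D(f)\geq0\text{ for all }D\in\VV\text{ with }v_D(S)=\{0\}\}.
\end{equation}
\end{sit}

\begin{sit}
In complexity one, $X$ is given by a proper $\sigma$-polyhedral divisor $\DD=\sum_{z\in C}\Delta_z\cdot z$ on a regular curve $C$; see \cite{AH,La1} and \cite[Section~1]{LL}. This means that
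\[
A=\bigoplus_{m\in\sigma^\vee\cap M}H^0\big(C,\OO_C(\DD(m))\big)\chi^m,\qquad
\DD(m)=\sum_{z\in C}\min_{v\in\Delta_z(0)}\langle m,v\rangle\cdot z,
\]
where $\Delta_z(0)$ is the set of vertices of $\Delta_z$. If $C$ is projective, then $\deg\DD=\sum\deg(z)\Delta_z$ is a proper subset of $\sigma$. If $C$ is affine we put $\deg\DD=\emptyset$. The \emph{multiplicity} of a vertex $v$ is the least integer $h>0$ with $hv\in N$. Rays are identified with their primitive vectors.
\end{sit}

The next lemma is well known, see \cite{PS} in characteristic zero.

\begin{lemma}\label{lem:div}
In complexity one, $\VV$ consists of the following divisors.
\begin{enumerate}[(i)]
\item For each $z\in C$ and each $v\in\Delta_z(0)$, a divisor $D_{z,v}$ with $(w_D,\rho_D)=(h\ord_z,hv)$, where $h$ is the multiplicity of $v$.
\item For each ray $\rho$ of $\sigma$ disjoint from $\deg\DD$, a divisor $D_\rho$ with $(w_D,\rho_D)=(0,\rho)$.
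\end{enumerate}
\end{lemma}

\begin{proof}
The valuations \eqref{eq:val} attached to all vertices and all rays cut out $A$ in $K_0[M]$. A ray meeting $\deg\DD$ contains a nonzero vertex $\sum\deg(z)v_z$ of $\deg\DD$. Its inequality therefore follows from those of the pairs $(z,v_z)$. By \cite[Theorem~12.3]{Ma}, every $D\in\VV$ is in the list.

Conversely, let $\mathfrak p\neq0$ be the center on $A$ of a valuation of the list. In case (i), the Riemann--Roch theorem shows that every $m$ in the interior of the normal cone of $v$ has a multiple which is a weight of $A/\mathfrak p$. In case (ii), $A/\mathfrak p$ is the sum of the graded pieces with degree in $\rho^\perp$, and by the same theorem its fraction field contains $K_0$ and its weights span $\rho^\perp$. In both cases $\dim A/\mathfrak p\geq n$, so $\mathfrak p$ has height one.
\end{proof}

\section{Generalities on unipotent group actions}\label{sec2}

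In this section the complexity is arbitrary. Following \cite{LL}, we call a normalized action \emph{vertical} if its defect is zero, and \emph{horizontal} otherwise.

\begin{sit}\label{sit:facts}
We use the following facts about a unipotent group $U$ on which $\TT$ acts.
\begin{enumerate}[(a)]
\item $U$ has a largest split subgroup $U_s$, which is normal in $U\rtimes\TT$. Every morphism $\AF^1\to U/U_s$ is constant, and $\TT$ acts trivially on $U/U_s$ \cite[B.3.4, B.4.4]{CGP}. Hence $U$ is split if it is generated by split subgroups, or by images of $\AF^1$ containing the identity.
\item If $U$ is split, there is a chain $1=U_0\subset\dots\subset U_m=U$ of normal subgroups of $U\rtimes\TT$ with successive quotients $\GA$ \cite[Lemma~2.1]{Br2}.
\item For each subsemigroup $\alpha\subseteq M$ there is a largest $\TT$-stable smooth connected subgroup $U_\alpha$ whose Lie algebra has weights in $\alpha$. Its Lie algebra is the sum of the weight spaces of $\Lie U$ with weight in $\alpha$. If disjoint subsemigroups $\alpha_1,\dots,\alpha_s$ cover the weights of $\Lie U$, then the product map $\prod U_{\alpha_j}\to U$ is an isomorphism of varieties \cite[3.3.6, 3.3.11]{CGP}.
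\end{enumerate}
\end{sit}

\begin{definition}
A \emph{cylinder} of length $r$ is a chain $R_0\subset\dots\subset R_r=R$ of graded subalgebras of $K_0[M]$ such that:
\begin{enumerate}[(i)]
\item every nonzero homogeneous element of $R_0$ is invertible in $R_0$;
\item $R_i=R_{i-1}[y_i]$ is a polynomial ring in a homogeneous element $y_i$;
\item $R=S^{-1}A$, where $S$ is the set of nonzero homogeneous elements of $A\cap R_0$.
\end{enumerate}
We denote the whole chain by $R$. Its \emph{defect} $\delta$ is the transcendence degree of $K_0$ over the field $F=K_0\cap R_0$. A \emph{tail} of $R$ is a cylinder obtained from $R_s\subset\dots\subset R_r$, for some $s$, by inverting the nonzero homogeneous elements of $R_s$.
\end{definition}

The fields $L_i=\fract R_i$ are algebraically closed in $K$, and $R_i=R\cap L_i$. Thus a cylinder is determined by the chain $(L_i)$, and its tails correspond to the final segments of this chain.

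\begin{notation}\label{not:mon}
The ring $R_0$ is a Laurent polynomial ring over $F$ in at most $n$ homogeneous variables. These variables and the $y_i$ form a basis of a lattice $\hM\subset K^*$, whose elements we write as $\chi^\mu$. The degree map $\hM\to M$ is onto, and a section of it gives weight vectors. Its kernel generates $K_0$ over $F$, hence has rank $\delta$. In particular $\delta\leq r$. Let $\hr_i:\hM\to\ZZ$ be the exponent of $y_i$. Then
\begin{equation}\label{eq:R}
R_j=\bigoplus_\mu F\chi^\mu,\quad\text{where }\langle\mu,\hr_i\rangle\geq0\text{ for }i\leq j\text{ and }\langle\mu,\hr_i\rangle=0\text{ for }i>j.
\end{equation}
An element $c\chi^\mu$ with $c\in F^*$ is a \emph{term} with exponent $\mu$. The \emph{boundary} $\BB$ is the set of $D\in\VV$ on which some element of $S$ vanishes. We put
\[
B=\{f\in K_0[M]\mid v_D(f)\geq0\text{ for all }D\in\BB\},\qquad E_i=B\cap y_i^{-1}R_{i-1}.
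\]
These spaces are graded, and $A=R\cap B$ by \eqref{eq:loc}.
\end{notation}

\begin{sit}
Let $V=(V_1,\dots,V_r)$, where $V_j\subset R_{j-1}$ is spanned over $\KK$ by finitely many terms. We say that $V$ is \emph{closed} if $y_i^{-1}uV_i\subseteq V_j$ for each term $u\in V_j$ divisible by $y_i$. Every $V$ is contained in a closed one. Indeed, enlarge $V_1,V_2,\dots$ in turn. Replacing a factor $y_i$ by a term of $R_{i-1}$ lowers the exponents of $(y_r,\dots,y_1)$ lexicographically, so only finitely many terms are added.

Let $V$ be closed, and let $J_V$ be the affine space of $R_0$-algebra automorphisms $y_i\mapsto y_i+f_i$ of $R$ with $f_i\in V_i$. They preserve each $V_j$. Hence $J_V$ is a group, an iterated extension of the vector groups $V_j$, and $\TT$ normalizes it. Let $H_V$ be the largest $\TT$-stable split subgroup of $J_V$ which preserves $A$; it exists by \ref{sit:facts}(a). It acts faithfully on $X$, and we let $\UU_R$ be the directed union of the groups $H_V$.

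A normalized action of a split group $U$ factors through $\UU_R$ if and only if it is \emph{triangular}: it fixes $R_0$, and its comorphism sends each $y_i$ into $y_i+\KK[U]\otimes R_{i-1}$. Since the units of $R$ lie in $R_0$, this does not depend on the choice of the $y_i$.
\end{sit}

\begin{theorem}\label{th:cyl}
\begin{enumerate}[(i)]
\item Every normalized action of a split unipotent group $U$ factors through $\UU_R$, for a cylinder $R$ of the same defect and of length at most $\dim U$.
\item We have $\UU_R\subseteq\UU_{R'}$ if and only if $R$ is a tail of $R'$.
\item If $R$ is not a tail of a longer cylinder, then $\UU_R$ is maximal among the directed unions of normalized split unipotent groups of automorphisms of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $S$ be the set of nonzero homogeneous elements of $A^U$, and put $R=S^{-1}A$ and $R_0=R^U$. Every nonzero graded $U$-submodule of $R$ contains a nonzero homogeneous invariant, that is, a unit of $R_0$. Applying this to ideals of denominators gives $K^{U\rtimes\TT}=K_0\cap R_0$.

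Take a chain as in \ref{sit:facts}(b), and suppose that $P=R^{U_j}$ differs from $P'=R^{U_{j+1}}$. The group $U_{j+1}/U_j\simeq\GA$ acts on $P$, say by $f\mapsto\sum\partial^{(i)}(f)x^i$. The $\partial^{(i)}$ are homogeneous. They commute with $U$, because $U$ has no non-trivial character. Let $c$ be the least positive degree in $x$ of such a polynomial. The elements $\partial^{(c)}(f)$, for $f$ of $x$-degree at most $c$, form a nonzero graded $U$-stable ideal of $P'$. So there is a homogeneous $y$ of $x$-degree $c$ with $\partial^{(c)}(y)=1$. By the local slice lemma \cite[Lemma~2.2]{CM}, $P=P'[y]$ is a polynomial ring. For a point $g$ of $U$, the element $gy-y$ has $x$-degree less than $c$, hence is fixed by $U_{j+1}$. Thus the distinct rings $R^{U_j}$ form a cylinder for which the action is triangular.

(ii) Suppose that $R$ is a tail of $R'$, and use the last variables of $R'$ as variables of $R$. A subgroup of $\UU_R$ fixes $S'$ and preserves $A$, so it preserves $R'$. It is triangular for $R'$, because $R'_j=R'\cap L'_j$.

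For the converse, choose for each $i$ a finite set $\Sigma_i\ni1$ of nonzero homogeneous elements of $R_{i-1}$ generating the field $L_{i-1}$. As $A$ is finitely generated, there is $s\in S$ such that the $\GA$-actions $y_i\mapsto y_i+xsh$, with $h\in\Sigma_i$ and the other variables fixed, preserve $A$. They generate an algebraic subgroup $H$ of $\UU_R$ with $R^H=R_0$. We show that the inclusion $H\subseteq\UU_{R'}$ already forces $R$ to be a tail of $R'$.

This inclusion gives $S'\subseteq S$, so $R'\subseteq R$ and $R'_0\subseteq R_0$. Suppose that $R'_j\not\subseteq R_0$, and let $i$ be minimal with $R'_j\subseteq R_i$. Pick $f\in R'_j$ of degree $k>0$ in $y_i$, with leading coefficient $f_0$. Since $R'_j$ is $H$-stable, it contains $f_0(sh)^k$ for all $h\in\Sigma_i$. As $L'_j$ is algebraically closed in $K$, it contains $L_{i-1}$, and then $y_i$. So $L'_j=L_i$. Hence each $L'_j$ either lies in $L_0$ or equals some $L_i$. Comparing transcendence degrees, we see that $(L_i)$ is a final segment of $(L'_j)$.

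(iii) By (i) and the preceding argument, every normalized split unipotent group containing $H$ lies in $\UU_R$.
\end{proof}

We will compute $H_V$ through formal arcs. They see the Lie algebra of $H_V$, which may be smaller than that of the scheme-theoretic stabilizer of $A$ in $J_V$.

\begin{definition}
An \emph{arc} is a point $g\in J_V(\KK[[x]])$ with $g(0)=1$. We regard it as a ring homomorphism $K\to K[[x]]$ and write
\[
g(y_i)=y_i(1+\eta_i),\qquad\eta_i=\sum_{j\geq1}\eta_{i,j}x^j,\qquad y_i\eta_{i,j}\in V_i.
\]
Its \emph{tangent vector} is $\sum_iy_i\eta_{i,1}\,\partial/\partial y_i$. It is \emph{homogeneous of degree} $e\in M$ if each $\eta_{i,j}$ is homogeneous of degree $je$. It \emph{preserves} $A$ if $g(A)\subseteq A[[x]]$. A \emph{curve} is an arc defined over $\KK[x]$. A group $H$ is \emph{the product} of the curves $\gamma_1,\dots,\gamma_k$ if $(x_1,\dots,x_k)\mapsto\gamma_1(x_1)\cdots\gamma_k(x_k)$ is an isomorphism $\AF^k\to H$.
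\end{definition}

The arcs of degree $e$ form a group, on which the tangent vector is additive. By \ref{sit:facts}(a), a homogeneous curve of $J_V$ which preserves $A$ lies in $H_V$.

\begin{lemma}\label{lem:crit}
An arc $g$ preserves $A$ if and only if $g(f)/f\in\OO_D[[x]]$ for all $D\in\BB$ and all nonzero homogeneous $f\in K_0[M]$.
\end{lemma}

\begin{proof}
The condition is sufficient because $A=R\cap B$. Conversely, suppose that $g$ preserves $A$. Then $g(\OO_D)\subseteq\OO_D[[x]]$. The $f\in K^*$ with $g(f)/f\in\OO_D[[x]]$ form a group, which contains $\OO_D^*$ and $S$. As $D\in\BB$, this group contains a positive power of a uniformizer $\pi$. The element $g(\pi)/\pi$ lies in the fraction field of the normal ring $\OO_D[[x]]$, so the group contains $\pi$.
\end{proof}

\begin{lemma}\label{lem:prod}
\begin{enumerate}[(i)]
\item $\Lie H_V$ is spanned by tangent vectors of homogeneous arcs of $H_V$.
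\item Let $\gamma_1,\dots,\gamma_k$ be homogeneous curves of $H_V$ whose tangent vectors form a basis of $\Lie H_V$. Suppose that those of degree zero are the coordinate axes of a vector subgroup. Then $H_V$ is the product of the $\gamma_j$, taken in a suitable order.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $H_V$ is smooth and $\TT$-stable, its completed local ring at the identity is a power series ring in homogeneous parameters. Take the coordinate axes.

(ii) Put $H=H_V$ and apply \ref{sit:facts}(c) to $\{0\}$ and to the semigroups $\alpha$ of nonzero lattice points on a half-line. By dimension, $H_{\{0\}}$ is the given vector group. A curve of degree $e\neq0$ generates a group equivariantly dominated by an affine space with weight $e$. So it lies in $H_\alpha$, where $e\in\alpha$. The curves with degree in $\alpha$ thus give an equivariant product map $\AF^{k'}\to H_\alpha$, which is bijective on tangent spaces at the origin. Its comorphism is onto by the graded Nakayama lemma. As $k'=\dim H_\alpha$, it is an isomorphism.
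\end{proof}

\section{Unipotent actions of vertical type}\label{sec3}

Vertical actions behave as in the toric case, in every characteristic.

\begin{definition}
A \emph{vertical frame} is a sequence $D_1,\dots,D_r\in\VV$ such that:
\begin{enumerate}[(i)]
\item $w_{D_i}=0$ for all $i$, and the vectors $\rho_i=\rho_{D_i}$ are part of a basis of $N$;
\item for every other $D\in\VV$, some homogeneous element of $A$ vanishes on $D$ and on no $D_i$.
\end{enumerate}
Let $\varphi\in K_0^*$ and $e\in M$ satisfy
\[
\langle e,\rho_i\rangle=-1,\qquad\langle e,\rho_j\rangle=0\ \ (j>i),\qquad w_D(\varphi)+\langle e,\rho_D\rangle\geq0\ \ (D\in\VV,\ D\neq D_i).
\]
The corresponding \emph{root curve} is $f\chi^m\mapsto f\chi^m(1+x\varphi\chi^e)^{\langle m,\rho_i\rangle}$, where $f\in K_0$.
\end{definition}

These curves are vertical $\GA$-actions, as in \cite{Li2} and \cite[Theorem~4.4]{LL}.

\begin{theorem}\label{th:vert}
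The cylinders of defect zero are the chains \eqref{eq:R} given by vertical frames, with $F=K_0$, $\hM=M$ and $\hr_i=\rho_i$. Every root curve of the frame lies in $\UU_R$, and every group $H_V$ is a product of root curves.
\end{theorem}

\begin{proof}
In defect zero all nonzero homogeneous elements are terms. So the graded primes of height one of $R$ are the ideals $(y_i)$, and their divisors satisfy (i). Given (i), condition (ii) is equivalent to $R=S^{-1}A$ by \eqref{eq:loc}. This proves the first claim.

By Lemma~\ref{lem:crit}, an arc preserves $A$ if and only if $\eta_{i,j}\in E_i$ for all $i,j$. The nonzero homogeneous elements of $E_i$ are the functions $\varphi\chi^e$ of the definition. So root curves preserve $A$, and the tangent vector of a homogeneous arc of $H_V$ is a sum of tangent vectors of root curves of $H_V$. No root curve has degree zero, and Lemma~\ref{lem:prod} applies.
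\end{proof}

\section{Unipotent actions of horizontal type}\label{sec4}

We now treat actions of defect one. The complexity is still arbitrary.

\begin{definition}\label{def:frame}
A \emph{horizontal frame} consists of a field $F\supseteq\KK$ and a variable $t$ over $F$ with $K_0=F(t)$, a choice of weight vectors, and divisors $D_1,\dots,D_r\in\VV$, subject to the conditions below. We put
\[
\hM=M\oplus\ZZ,\qquad\chi^{(m,l)}=t^l\chi^m,\qquad\ba=(0,1),\qquad a_i=v_{D_i}(t),\qquad\hr_i=(\rho_{D_i},a_i).
\]
\begin{enumerate}[(i)]
\item Each $w_{D_i}$ is zero or a multiple of the order at $t=0$ or at $t=\infty$. The $\hr_i$ are part of a basis of $N\oplus\ZZ$. The $a_i$ are not all zero, and the last nonzero one is positive.
\item For each closed point $z\neq0,\infty$ of $\PP^1_F$ there is $D\in\VV$ with $(w_D,\rho_D)=(\ord_z,0)$. These divisors are called \emph{colored}.
\item If $D\in\VV$ is not colored and is none of the $D_i$, then some term $c\chi^\mu\in A$, with $c\in F^*$ and $\langle\mu,\hr_i\rangle=0$ for all $i$, vanishes on $D$.
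\end{enumerate}
We let $\ell$ be the last index with $a_\ell\neq0$, and we put $d=a_\ell$.
\end{definition}

\begin{lemma}\label{lem:frame}
The cylinders of defect one are the chains \eqref{eq:R} given by horizontal frames. The boundary $\BB$ consists of the divisors in condition (iii).
\end{lemma}

\begin{proof}
Assume (i) and (ii). By \eqref{eq:val}, the ring $R$ of \eqref{eq:R} is cut out in $K_0[M]$ by the $D_i$ and the colored divisors. Since $a_\ell\neq0$, the nonzero homogeneous elements of $R_0$ are terms, hence units. By \eqref{eq:loc}, condition (iii) is then equivalent to $R=S^{-1}A$.

Conversely, take a cylinder of defect one, and let $t$ generate the kernel of $\hM\to M$ in Notation~\ref{not:mon}. As $t\notin F$, it involves some $y_i$. After replacing $t$ by $1/t$ if needed, the divisors $y_i=0$ satisfy (i). The divisors $t=z$ of $\spec F[\hM]$ give (ii).
\end{proof}

From now on we fix a horizontal frame.

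\begin{notation}
For $D\in\BB$, extend $v_D$ to an algebraic closure of $K$, let $\bar F$ be the algebraic closure of $F$ in it, and put
\[
\kappa_D=\sup_{\alpha\in\bar F}v_D(1-\alpha/t)\geq0,\qquad
I=\{f\in K_0[M]\mid v_D(f)\geq\kappa_D\text{ for all }D\in\BB\}.
\]
Then $I$ is a graded ideal of $B$. The number $\kappa_D+v_D(t)$ is the usual radius, in additive notation, of a valuation of $F(t)$. For a nonzero integer $a$, let $q(a)$ be the largest power of $p$ dividing $a$. We write $q_i=q(a_i)$ when $a_i\neq0$.
\end{notation}

\begin{lemma}\label{lem:cong}
An arc $g$ preserves $A$ if and only if $\eta_{i,j}\in E_i$ for all $i,j$ and
\begin{equation}\label{eq:cong}
\prod_{i=1}^{\ell}(1+\eta_i)^{a_i}\equiv1\pmod{I[[x]]}.
\end{equation}
\end{lemma}

\begin{proof}
The group of nonzero homogeneous elements of $K_0[M]$ is generated by those of $R_0$, the $y_i$, and the monic polynomials $P\in F[t]$. For $f=y_i$, the condition of Lemma~\ref{lem:crit} says that $\eta_{i,j}\in E_i$. Assume this, and let $D\in\BB$. The product in \eqref{eq:cong} equals $g(t)/t=1+\theta$, with $\theta\in xB[[x]]$. If $\alpha$ runs over the roots of $P$ with multiplicities, then
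\[
\frac{g(P)}{P}=\prod_\alpha\Big(1+\frac{\theta}{1-\alpha/t}\Big).
\]
Consider series over the splitting field of $P$ over $K$ whose coefficients have values bounded below. The least value of a coefficient defines a valuation $\tilde v$ on them. The factor indexed by $\alpha$ has value $\min\{0,\tilde v(\theta)-v_D(1-\alpha/t)\}$. Hence $\tilde v(g(P)/P)\geq0$ for all $P$ if and only if $\tilde v(\theta)\geq\kappa_D$.
\end{proof}

The exponents of two terms of the same degree differ by a multiple of $\ba$, and $\langle\ba,\hr_\ell\rangle=d\neq0$. So for $i\leq\ell$, a nonzero homogeneous element of $E_i$ is a term. Its exponent pairs to $-1$ with $\hr_i$, to $0$ with $\hr_j$ for $j>i$, and non-negatively with $\hr_j$ for $j<i$. The next lemma limits the cancellations which can occur in \eqref{eq:cong}.

\begin{lemma}\label{lem:lattice}
Let $\eta\in E_i$ be a term with exponent $\mu$, where $i<\ell$, and let $k,k'$ be positive integers.
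\begin{enumerate}[(i)]
\item If $\eta'\in E_{i'}$ is a term with $i'<\ell$ and $k\deg\eta=k'\deg\eta'$, then $i=i'$ and $k=k'$. In particular $\deg\eta\neq0$.
\item If $\zeta\in E_\ell$ is a term with exponent $\nu$ and $k\deg\eta=q_\ell\deg\zeta$, then
\[
d=q_\ell,\qquad k\mu-d\nu=\ba,\qquad\gcd(k,d)=1,\qquad-a_i=k+d\langle\nu,\hr_i\rangle.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mu'$ be the exponent of $\eta'$. The vector $k\mu-k'\mu'$ lies in $\ZZ\ba$ and is orthogonal to $\hr_\ell$, so it is zero. Now compare the last nonzero pairings of $k\mu$ and $k'\mu'$ with the $\hr_j$.

(ii) We have $k\mu-q_\ell\nu=c\ba$ with $c\in\ZZ$. Pairing with $\hr_\ell$ gives $q_\ell=cd$. As $q_\ell$ divides $d$, we get $c=1$ and $d=q_\ell$. The integers $k$ and $d$ are coprime because $\ba$ is primitive. Pairing with $\hr_i$ gives the last equality.
\end{proof}

\begin{definition}\label{def:root}
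A nonzero homogeneous $\eta\in E_i$ is \emph{free} if $a_i=0$ or $\eta^{q_i}\in I$. A \emph{linked pair} is a pair of terms $(\eta,\zeta)\in E_i\times E_\ell$, with $i<\ell$, such that $\eta$ is not free and
\[
\eta^{q_i}\equiv\zeta^{q_\ell}\pmod I.
\]
Since $I$ is graded, both sides have the same degree. Put $b=-a_i$. By Lemma~\ref{lem:lattice}(ii), $d$ is a power of $p$ and $b\geq q_i$. Moreover, if $d>1$, then $q_i=1$ and $b\equiv1\pmod d$.

The \emph{root curves} of the frame are the following. Variables which are not mentioned are fixed.
\begin{enumerate}[(I)]
\item For a free $\eta\in E_i$: \quad $y_i\mapsto y_i(1+x\eta)$.
\item If $d=1$, for a linked pair:
\[
y_i\mapsto y_i(1+x\eta),\qquad y_\ell\mapsto y_\ell\Big(1+\zeta\,\frac{(1+x\eta)^b-1}{\eta^{q_i}}\Big).
\]
\item If $d>1$, for a linked pair such that $b=1$ or $\eta^{q(b-1)}\in I$:
\[
y_i\mapsto y_i(1+x^d\eta),\qquad y_\ell\mapsto y_\ell(1+x\zeta).
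\]
\end{enumerate}
A curve of type III with $b>1$ is called \emph{exotic}.
\end{definition}

\begin{remark}
Curves of type I are $\GA$-actions. In type II we have $\zeta\eta^{-q_i}=z/t$ with $z\in F^*$. The curve translates $y_i$ and fixes $y_\ell(1-z/t)$, so it is a $\GA$-action too. In type III the exponent of $y_i$ in $y_\ell\zeta$ is $(b-1)/d$. For $b=1$ we again get a $\GA$-action, whereas two general points of an exotic curve do not commute.
\end{remark}

\begin{lemma}\label{lem:curves}
Root curves are homogeneous and preserve $A$. If $V$ is closed, $y_i\eta\in V_i$ and (in types II and III) $y_\ell\zeta\in V_\ell$, then the curve lies in $H_V$.
\end{lemma}

\begin{proof}
Types I and II have degree $\deg\eta$, and type III has degree $\deg\zeta$. We check the conditions of Lemma~\ref{lem:cong}. They are clear in type I.

In type II we have $\eta_\ell=\zeta\Psi$, where $\Psi=\sum_{j=q_i}^b\binom bjx^j\eta^{j-q_i}\in B[x]$. By Lemma~\ref{lem:lattice}(ii), the term $y_\ell\zeta$ is divisible by $y_i^{b-q_i}$. Since $V$ is closed, the coefficients of $y_\ell\zeta\Psi$ lie in $V_\ell$. Moreover $1+\zeta\Psi\equiv1+\eta^{q_i}\Psi=(1+x\eta)^b$.

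In type III we have $(1+x^d\eta)^{b-1}\equiv1$, and hence
$(1+x\zeta)^d=1+x^d\zeta^d\equiv1+x^d\eta\equiv(1+x^d\eta)^b$.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{lem:key}
The tangent vector of a homogeneous arc $g$ of $H_V$ is a sum of tangent vectors of root curves lying in $H_V$.
\end{lemma}

\begin{proof}
Let $e$ be the degree of $g$. Write $q=q_\ell$ and $\zeta_j=\eta_{\ell,j}$. By Lemma~\ref{lem:lattice}(i), at most one coefficient $\eta_{i,k}$ with $i<\ell$ is nonzero. If there is one, call it $\eta$ and put $b=-a_i$. Then \eqref{eq:cong} reads
\begin{equation}\label{eq:two}
\Big(1+\sum_{j\geq1}\zeta_j^qx^{jq}\Big)^{d/q}\equiv(1+x^k\eta)^b\pmod{I[[x]]},
\end{equation}
where the right side is $1$ if there is no $\eta$.

\smallskip
\emph{Case 1: there is no $\eta$, or $\eta$ is free.} The right side of \eqref{eq:two} is congruent to $1$. The coefficient of $x^q$ gives $\zeta_1^q\in I$. As $a_j=0$ for $j>\ell$, every nonzero $\eta_{j,1}$ is free. So the tangent vector is a sum of tangent vectors of type I.

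\smallskip
\emph{Case 2: $\eta$ is not free.} Modulo $I$, the lowest non-constant term on the right is $(b/q_i)\eta^{q_i}x^{kq_i}$. On the left it is $(d/q)\zeta_j^qx^{jq}$, where $j$ is minimal with $\zeta_j^q\notin I$. Hence $jq=kq_i$, and so $q\deg\zeta_j=q_i\deg\eta$. Lemma~\ref{lem:lattice}(ii) gives $d=q$, so that
\[
\zeta_j^d\equiv(b/q_i)\,\eta^{q_i}\pmod I.
\]

If $d=1$, then $(\eta,(b/q_i)^{-1}\zeta_j)$ is a linked pair. Let $\gamma$ be its curve of type II, and put $g_1=\gamma(x^k)$.

If $d>1$, the same lemma gives $q_i=1$ and $b\equiv1\pmod d$. So $(\eta,\zeta_j)$ is a linked pair and $k=jd$. Suppose that $b>1$, and put $Q=q(b-1)$, which is a multiple of $d$. The right side of \eqref{eq:two} equals $(1+x^k\eta)(1+x^{kQ}\eta^Q)^{(b-1)/Q}$. The coefficient of $x^{kQ}$ gives
\[
\zeta_{jQ}^d\equiv\frac{b-1}{Q}\,\eta^Q\pmod I.
\]
If $\zeta_{jQ}$ were nonzero, Lemma~\ref{lem:lattice}(ii) would give $\gcd(Q,d)=1$, which is false. Hence $\eta^Q\in I$. So for any $b$ the pair $(\eta,\zeta_j)$ defines a curve $\gamma$ of type III, and we put $g_1=\gamma(x^j)$.

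For any $d$, the curve $\gamma$ lies in $H_V$ by Lemma~\ref{lem:curves}. The arc $g_1$ has degree $e$ and agrees with $g$ on $R_{\ell-1}$. Its tangent vector is zero or that of $\gamma$. Finally, the arc $g_1^{-1}g$ falls under Case 1.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{th:hor}
Let $X$ be an affine $\TT$-variety of any complexity over any field.
\begin{enumerate}[(i)]
\item Let $R$ be the cylinder of a horizontal frame. Every root curve of the frame lies in $\UU_R$, and every group $H_V$ is a product of root curves of types I, II and III.
\item Every normalized action of defect one of a split unipotent group $U$ is given by a $\TT$-equivariant homomorphism from $U$ to such a group $H_V$, for a horizontal frame of length at most $\dim U$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first claim is Lemma~\ref{lem:curves}. By Lemmas~\ref{lem:prod}(i) and~\ref{lem:key}, $\Lie H_V$ has a basis of tangent vectors of root curves of $H_V$. For $i\neq\ell$, the space $E_i$ has no nonzero element of degree zero. This is Lemma~\ref{lem:lattice}(i) for $i<\ell$, and it follows from $w_{D_i}=0$ for $i>\ell$. So the root curves of degree zero are of type I and are lines in the vector group $V_\ell$. Lemma~\ref{lem:prod}(ii) applies.

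(ii) This follows from Theorem~\ref{th:cyl}(i) and Lemma~\ref{lem:frame}.
\end{proof}

The bound on the defect cannot be weakened.

\begin{example}\label{ex:sharp}
Let $\KK$ be algebraically closed with $p>1$, and let $U$ be any unipotent group. By \cite[Theorem~1]{Br1}, there is a normal projective variety $Y$ with $\Aut^0(Y)=U$. Let $X$ be the spectrum of the section ring of a $U$-linearized ample line bundle on $Y$, with $\TT=\GM$ acting through the grading. Then $U$ acts on $X$ and commutes with $\TT$. If $H\supseteq U$ is a normalized unipotent group of automorphisms of $X$, then $H^\TT$ acts faithfully on $Y$, so $H^\TT=U$. If moreover $H$ is a product of homogeneous curves, then $U$ is the product of those of degree zero.

Now let $U$ be the group of Witt vectors of length two, so that the defect is at most two. The images of all homomorphisms $\GA\to U$ lie in one subgroup of dimension one. Root curves of degree zero are homomorphisms. Hence no such $H$ is a product of root curves, even if they are taken from several frames.
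\end{example}

\section{Unipotent actions on affine $\TT$-varieties of complexity one}\label{sec5}

In this section $X$ has complexity one and is given by $(C,\sigma,\DD)$. We translate the preceding results by means of Lemma~\ref{lem:div}. Changing the weight vectors amounts to adding a principal polyhedral divisor to $\DD$.

\begin{sit}\label{sit:one}
The vertical frames are the ordered sets of rays of the regular faces $\tau$ of $\sigma$ with $\tau\cap\deg\DD=\emptyset$. Indeed, given $\tau$, take $m\in\sigma^\vee\cap M$ with $\sigma\cap m^\perp=\tau$. The Riemann--Roch theorem provides the required functions in degrees which are multiples of $m$. Conversely, given a frame, take a homogeneous $f\in A$, of degree $m$, vanishing on no $D_i$, on all the other $D_\rho$, and on one divisor $D_{z,0}$ with $\Delta_z=\sigma$. Then the face $\sigma\cap m^\perp$ misses $\deg\DD$, so its rays are the $\rho_i$.

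In a horizontal frame we have $F=\KK$ and $C\subseteq\PP^1$. Condition \ref{def:frame}(ii) says that every $z\neq0,\infty$ lies in $C$ and that $0\in\Delta_z(0)$. We call the nonzero vertices of these $\Delta_z$ \emph{uncolored}. Let $\Xi\subset N\oplus\ZZ$ be the set of primitive vectors on the half-lines through
\[
(v,1)\text{ for }v\in\Delta_0(0),\qquad(v,-1)\text{ for }v\in\Delta_\infty(0),\qquad(\rho,0)\text{ for }\rho\cap\deg\DD=\emptyset.
\]
Here $\rho$ is a ray of $\sigma$, and the second family is omitted if $\infty\notin C$. The $\hr_i$ are chosen in $\Xi$. Condition \ref{def:frame}(iii) says that some $(m,l)\in\hM$ vanishes on the $\hr_i$, is positive on the rest of $\Xi$, and satisfies $\langle m,v\rangle>0$ for all uncolored $v$.

A vector $\mu=(m,l)\in\hM$ is a \emph{preroot of index} $i\leq\ell$ if it pairs to $-1$ with $\hr_i$, to $0$ with $\hr_j$ for $j>i$, and non-negatively with the rest of $\Xi$, and if $\langle m,v\rangle\geq0$ for all uncolored $v$. Let $\varepsilon_z$ be the inseparable degree of the point $z$ over $\KK$, whose role was discovered in \cite{La2}. For $\mu=(m,l)$ we put
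\[
Z(\mu)=\{z\neq0,\infty\mid\varepsilon_z\langle m,v\rangle<1\text{ for some uncolored }v\in\Delta_z(0)\}.
\]
\end{sit}

\begin{theorem}\label{th:one}
Every normalized action of a split unipotent group on $X$ factors through a group which is a product of root curves of one frame. Up to rescaling $x$, the root curves of a horizontal frame are given by the following data.
\begin{enumerate}
\item[(I)] For $i>\ell$: $\eta=\varphi\chi^e$, where $e$ is a Demazure root of $\sigma$ with distinguished ray $\rho_{D_i}$, orthogonal to $\rho_{D_j}$ for $j>i$, and $0\neq\varphi\in H^0(C,\OO_C(\DD(e)))$.

\noindent For $i\leq\ell$: $\eta=\chi^\mu$, where $\mu$ is a preroot of index $i$, and $a_i=0$ or $Z(q_i\mu)=\emptyset$.
\item[(II)] If $d=1$: $(\eta,\zeta)=(\chi^\mu,z\chi^\nu)$. Here $\mu$ and $\nu=q_i\mu-\ba$ are preroots of indices $i<\ell$ and $\ell$, and $Z(q_i\mu)$ is a single rational point $z\in\KK^*$.
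\item[(III)] If $d>1$ is a power of $p$: $(\eta,\zeta)=(z^{-1}\chi^\mu,\chi^\nu)$. Here $\mu$ and $\nu=(\mu-\ba)/d$ are preroots of indices $i<\ell$ and $\ell$, and $Z(\mu)$ is a single rational point $z\in\KK^*$. Moreover, with $b=-a_i$, either $b=1$ or $Z(q(b-1)\mu)=\emptyset$.
\end{enumerate}
In particular, if no vertex of $\DD$ has multiplicity $p^k>1$, then all these groups are products of normalized $\GA$-actions.
\end{theorem}

\begin{proof}
The defect is at most one, so the first claim follows from Theorems~\ref{th:cyl}, \ref{th:vert} and~\ref{th:hor}. By Lemma~\ref{lem:div} and its proof, the nonzero homogeneous elements of $E_i$ are the stated $\varphi\chi^e$ if $i>\ell$. If $i\leq\ell$, they are the scalar multiples of the $\chi^\mu$ with $\mu$ a preroot of index $i$.

Let $D=D_{z,v}$ with $v$ uncolored of multiplicity $h$. Exactly one $\alpha\in\bar\KK$ has $v_D(t-\alpha)>0$. It is a root of multiplicity $\varepsilon_z$ of the minimal polynomial of $z$. So $\kappa_D=h/\varepsilon_z$. For the other $D\in\BB$ we have $\kappa_D=0$. Therefore $\chi^\lambda\in B$ lies in $I$ if and only if $Z(\lambda)=\emptyset$. If $\chi^\lambda$ and $\chi^{\lambda-\ba}$ lie in $B$ and $z\in\KK^*$, then $\chi^\lambda-z\chi^{\lambda-\ba}=(t-z)\chi^{\lambda-\ba}$ lies in $I$ if and only if $Z(\lambda)\subseteq\{z\}$. With Lemma~\ref{lem:lattice}(ii), this turns Definition~\ref{def:root} into the stated list. The last claim holds because $d$ is the multiplicity of a vertex.
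\end{proof}

\begin{remark}\label{rem:Ga}
For a non-trivial action of $U=\GA$ the frame has length one. Only type I occurs, $H_V$ is a vector group, and a homomorphism $\GA\to H_V$ is given by additive polynomials. In the horizontal case write $D_1=D_{0,v}$. The actions of degree $e$ are then
\[
\chi^\mu\mapsto\chi^\mu\Big(1+\sum_s\lambda_sx^{p^s}\chi^{\mu_s}\Big)^{\langle\mu,\hr_1\rangle},\qquad
\mu_s=\big(p^se,\,-1/d-\langle p^se,v\rangle\big).
\]
The sum is finite, with $s=0$ if $p=1$. The $\lambda_s$ lie in $\KK^*$, and each $\mu_s$ is a preroot with $Z(q(d)\mu_s)=\emptyset$. This is the classification of \cite[Theorem~5.11]{LL}, in the form given in \cite[Theorem~2.10]{La2}.
\end{remark}

It remains to treat non-split groups, which exist only over imperfect fields. Dividing by the kernel, we may assume that the action is faithful.

\begin{proposition}\label{prop:wound}
Let $U$ be a non-split unipotent group with a faithful normalized action on $X$, and let $W=U^\TT$. Then $U=U_sW$, and $U_s$ acts vertically. Moreover, for suitable weight vectors:
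\begin{itemize}
\item[$(*)$] $W$ is a non-trivial form of $\GA$, an open subset $C^\circ\subseteq C$ is a $W$-torsor, $\Delta_z=\sigma$ for all $z\in C^\circ$, and $W$ acts on $A\subseteq\KK[C^\circ][M]$ through $C^\circ$, fixing the $\chi^m$.
\end{itemize}
Conversely, any $W$ and $C^\circ$ as in $(*)$ define an action of $W$ on $X$. Together with finitely many root curves of a vertical frame, it generates a normalized unipotent group.
\end{proposition}

\begin{proof}
The group $W$ is smooth and connected, and it maps onto $(U/U_s)^\TT=U/U_s$. So $U=U_sW$, and $W$ is not split.

Each nonzero graded piece of $A$ contains a nonzero $W$-invariant. Invert all homogeneous invariants and choose invariant weight vectors. We obtain a ring $P[M]$ with $\fract P=K_0$, and $W$ acts faithfully on $P$. Elements which are algebraic over $P^W$ are invariant, so $P^W=\KK$. Hence the inverted elements are scalar multiples of the $\chi^m$, and $P$ is finitely generated. Put $C^\circ=\spec P$.

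A nonzero $W$-stable ideal of $P\otimes\bar\KK$ contains a nonzero invariant, so it is the unit ideal. Thus $C^\circ_{\bar\KK}$ is a single reduced orbit. It is therefore an affine line, on which $W_{\bar\KK}$ acts faithfully by translations. So $W$ is a form of $\GA$ and $C^\circ$ is a $W$-torsor. Since $C^\circ\times\TT$ is open in $X$, we have $C^\circ\subseteq C$ and $0\in\Delta_z(0)$ for $z\in C^\circ$. Another vertex of $\Delta_z$ would give a component of $X\setminus(C^\circ\times\TT)$. This divisor would be $W$-stable, and its valuation would define a $W$-stable maximal ideal of $P$, which is impossible. This proves $(*)$.

Suppose that $U_s$ acts horizontally, and let $R$ be its cylinder from the proof of Theorem~\ref{th:cyl}(i). The graded pieces of $A^{U_s}$ are $W$-stable and have dimension at most one. So $W$ fixes them, and it acts on $R$. Write $t=f_1/f_2$ with coprime terms $f_1,f_2\in R$. The generic point of $W$ acts on $t$ by a M\"obius transformation. The ring $\KK(W)\otimes R$ is factorial and its units of degree zero are constants. Hence the plane $\KK f_1+\KK f_2$ is $W$-stable. It is a faithful $W$-module, because it determines the action on $K_0$. So $W$ embeds in the unitriangular subgroup $\GA$ of $\mathrm{GL}_2$ and is split, a contradiction.

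Conversely, let $W$ and $C^\circ$ be as in $(*)$. Being a form of $\AF^1$, the curve $C^\circ$ has a single point at infinity, and $W$ preserves the order of pole there. The space $H^0(C,\OO_C(\DD(m)))$ is $\KK[C^\circ]$ or is defined in it by a bound on this order. So it is a rational $W$-module for every $m\in M$, and $W$ acts on $X$. Given finitely many vertical root curves $\varphi\chi^e$ of a frame, replace each $\varphi$ by a basis of the finite-dimensional $W$-module it generates. The resulting curves generate a subgroup of some $H_V$ which is normalized by $W\times\TT$. The last claim follows.
\end{proof}

We end by showing that exotic curves are needed in every positive characteristic.

\begin{example}\label{ex:exotic}
Let $p>1$ and $X=\{u^{p^2}w=y_2^p-y_1^{p+1}\}\subset\AF^4$. This hypersurface is smooth outside a line, hence normal. Grade it by $M=\ZZ^2$, with
\[
\deg y_1=(p,0),\quad\deg y_2=(p+1,0),\quad\deg u=(0,1),\quad\deg w=(p^2+p,-p^2).
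\]
Then $R=\KK[u^{\pm1}][y_1][y_2]$ is a cylinder with $t=y_2^p/y_1^{p+1}$, so $\ell=2$, $d=p$ and $b=p+1$. The only boundary divisor is $D=\{u=0\}$. It has $v_D(u)=1$, $v_D(y_1)=v_D(y_2)=0$ and $\kappa_D=v_D(t-1)=p^2$. For $\eta=u^p/y_1$ and $\zeta=uy_1/y_2$ we have
\[
\eta\notin I,\qquad\eta-\zeta^p=\eta(t-1)/t\in I,\qquad\eta^p\in I.
\]
This gives the exotic curve $\gamma(x)$, which fixes $u$ and sends
\[
y_1\mapsto y_1+x^pu^p,\qquad y_2\mapsto y_2+xuy_1,\qquad w\mapsto w-x^{p^2}(y_1+x^pu^p).
\]
It generates the well-known non-commutative group $\AF^2$ with law $(x_1,x_1')(x_2,x_2')=(x_1+x_2,\,x_1'+x_2'+x_1x_2^p)$. Here $(0,x')$ acts on $R$ by $y_2\mapsto y_2+x'u^{p+1}$.

We now list the normalized $\GA$-actions. No divisor of $\VV$ has trivial valuation on $K_0$, so the non-trivial ones are horizontal. The only divisors over $t=0$ and $t=\infty$ have multiplicities $p$ and $p+1$. Over every other point there is exactly one divisor of multiplicity one. So all horizontal frames have the same colored divisors, and their terms are the scalar multiples of Laurent monomials in $u,y_1,y_2$. A frame of length one has divisor $\{y_1=0\}$ or $\{y_2=0\}$. Up to scalars, its free terms are $u^jy_2^k/y_1$ with $j\geq p^2$, or $u^jy_1^k/y_2$ with $j\geq p$, where $k\geq0$.

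Hence $\TT$ and all normalized $\GA$-actions lie in the group of automorphisms which multiply $u$, and the class of $y_2$ in $A/u^2A$, by scalars. The automorphism $\gamma(1)$ is not in this group.

For $p=2$, the variety $X$ is a cone over a singular del Pezzo surface of degree two. See \cite{MS} for the automorphism schemes of weak del Pezzo surfaces.
\end{example}

\end{document}
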